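# Stable wave-speed management of solitons in optical metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the existence, stability and wave-speed management of solitons of the generalized nonlinear Schrödinger equation for optical metamaterials. The dipole, bright and W-shaped solitons managed so far in this model require an exact relation among the higher-order coefficients, and their stability was left open. We obtain all three types on open sets of coefficients and determine the modulated media that transport the localized ones rigidly. Our main result is a stability theory for bright solitons that needs no Hamiltonian structure. When one combination of the coefficients vanishes, a soliton is spectrally stable exactly when a modified power has nonnegative slope with respect to the amplitude. For nonzero slope, the verdict survives small changes of all coefficients. It follows that every focusing medium of the model carries stable bright solitons. They can be decelerated or accelerated along any prescribed trajectory with no exponentially growing mode.

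## I. Introduction

Left-handed metamaterials support envelope solitons, which have been observed in nonlinear transmission lines [1]. Short optical pulses in such media obey generalized nonlinear Schrödinger equations (NLSEs) with intensity-dependent dispersion [2]. For the model considered here, particular bright and dark solitons were found by ansatz methods [3]. Traveling waves of related metamaterial models have been studied in the phase plane [4].

Baines and Van Gorder showed that modulated coefficients can slow, stop or reverse a soliton of the cubic NLSE [5]. A general version of this method was given in Ref. [6]. Triki and Kruglov brought wave-speed management to metamaterials and applied it to dipole, bright and W-shaped solitons [7]. All their solitons require the constraint $7\sigma_1+\sigma_2+\sigma_3=0$ on the higher-order coefficients, and the bright and W-shaped ones also require zero group velocity dispersion. Their stability was not analyzed.

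The usual test of stability is the Vakhitov–Kolokolov criterion [8]. It has been extended to Hamiltonian equations with nonlinear dispersion [9,10], where self-adjointness excludes oscillatory instabilities. Such instabilities do occur in non-Hamiltonian NLSEs [11]. The metamaterial equation generally lacks this self-adjointness and does not even conserve the pulse energy. To our knowledge, no stability criterion is known for it in this general case.

In this paper we remove the constraint of Ref. [7] and prove such a criterion. We reduce the linearization to a fourth-order equation, as was done for the semilinear NLSE in Ref. [12]. The new step is to show that the slope condition makes the fourth-order operator a product of first-order factors with positive coefficients. Classical oscillation theory [13,14] then takes the place of self-adjointness. Total positivity has been used before in soliton stability for a different purpose, namely to count eigenvalues of self-adjoint operators [15].

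The paper is arranged as follows. Section II presents the model and a conserved modified power, and Sec. III constructs the solitons. Section IV treats variable coefficients. Section V applies the result to dipole and W-shaped solitons. Section VI proves the stability results for bright solitons, and Sec. VII concludes.

## II. Generalized NLSE for nonlinear metamaterials

The envelope $U(z,t)$ obeys [3,7]

$$iU_z+i\alpha_1U_t-\alpha_2U_{tt}+\gamma|U|^2U=i\lambda(|U|^2U)_t+i\epsilon(|U|^2)_tU+\sigma_1(|U|^2U)_{tt}+\sigma_2|U|^2U_{tt}+\sigma_3U^2U^*_{tt},\tag{1}$$

with real coefficients. We define

$$\begin{gathered}a=\sigma_1+\sigma_2-\sigma_3,\quad b=3\sigma_1+\sigma_2+\sigma_3,\quad c=6\sigma_1,\\ g=a+c/3,\quad h=b-c/3,\quad A=\alpha_2+au^2,\quad B=\alpha_2+bu^2.\end{gathered}\tag{2}$$

Writing $U=ue^{i\Theta}$ with real $u$ and $k=\Theta_t$, we obtain

$$u_z+\alpha_1u_t=Auk_t+2(\alpha_2+gu^2)u_tk+(3\lambda+2\epsilon)u^2u_t,\tag{3}$$

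$$-u(\Theta_z+\alpha_1k)=Bu_{tt}+cuu_t^2-(\alpha_2+hu^2)uk^2-(\gamma+\lambda k)u^3.\tag{4}$$

As in Ref. [7], we assume $g\ne0$ and consider the unchirped waves

$$U=u(x)e^{i(\kappa z-\delta t)},\quad x=t-qz,\quad q=\alpha_1+2\alpha_2\delta,\quad \delta=\frac{3\lambda+2\epsilon}{2g}.\tag{5}$$

Equation (3) then holds identically, and Eq. (4) becomes

$$Bu''+cuu'^2-du^3+\Gamma u=0,\tag{6}$$

where $d=\gamma-\lambda\delta+h\delta^2$ and $\Gamma=\kappa-\alpha_1\delta-\alpha_2\delta^2$. We call the medium *focusing* if $\alpha_2d<0$.

For $\alpha_2\neq0$ we introduce two weights and three integrals:

$$P(u)=(B/\alpha_2)^{c/b-1},\qquad Q(u)=(A/\alpha_2)^{c/(3a)-1},\tag{7}$$

$$I(u)=\int_0^uP(s)s\,ds,\quad J(u)=\int_0^uP(s)s^3ds,\quad M(u)=\int_0^uQ(s)s\,ds.\tag{8}$$

For $b=0$ or $a=0$ the weights are understood as their exponential limits. Since $(PB)_u=2cuP$, Eq. (6) has the first integral

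$$PBu'^2-2dJ+2\Gamma I=\text{const}\tag{9}$$

wherever $B/\alpha_2>0$.

Equation (3) gives $\frac{d}{dz}\int u^2dt=4(\sigma_1-\sigma_2+\sigma_3)\int u^3u_tk\,dt$, so the energy is not conserved in general. However, the function $G=u^2AQ$ satisfies $G_u=2uQ(\alpha_2+gu^2)$. Multiplying Eq. (3) by $uQ$ therefore turns its right side into a $t$-derivative. Hence the *modified power*

$$N=\int_{-\infty}^{\infty}M(u)\,dt\tag{10}$$

is conserved while $A/\alpha_2>0$.

## III. Soliton solutions

### A. Dipole and multipole solitons

Let $\nu=-c/b$ and $j=2\nu-2$. The constraint of Ref. [7] means $\nu=3/2$. We show the following for a focusing medium.

*Equation (6) has a localized sign-changing solution of class $C^2$ if and only if $\alpha_2b<0$ and $\nu>1$. In that case there are solitons with any finite number of peaks, at any prescribed positions and with any prescribed signs. An infinitely differentiable sign-changing soliton exists if and only if, in addition, $j$ is an odd integer.*

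On a decaying tail the constant in Eq. (9) is zero. On that level $u=0$ implies $u'=0$, so the solution cannot change sign before it reaches $B=0$. This requires $\alpha_2b<0$, and then $bd>0$.

Put $X=u\sqrt{-b/\alpha_2}$, $s=1-X^2$ and $X'^2=F(s)$, so that $X''=-XF_s$. Equation (6) becomes

$$sF_s-\nu F=\frac{\Gamma}{\alpha_2}+\frac db(1-s).\tag{11}$$

Suppose $\nu\le1$. Continuity of $X''$ at $s=0$ excludes the singular terms $|s|^\nu$, $\ln|s|$ (for $\nu=0$) and $s\ln|s|$ (for $\nu=1$). Thus $F$ is the same linear function on both sides of $s=0$. It vanishes at $s=1$, so $X$ is a pure exponential and is not localized.

For $\nu>1$ the solutions of Eq. (11) are

$$F=F_0+\ell^2(s-C|s|^\nu),\qquad \ell^2=\frac{d}{b(\nu-1)},\qquad F_0=-\frac1\nu\Big(\frac{\Gamma}{\alpha_2}+\frac db\Big).\tag{12}$$

Choose $\Gamma$ so that $F_0=0$. At a peak $X=\pm1$ we then have $X'=0$ and $X''=\mp\ell^2$, whatever the value of $C$. Arcs with different $C$ can therefore be joined at the peaks into a classical solution. A similar gluing gives weak traveling waves of the Camassa–Holm equation [16].

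The tails have $C=1$. An arc with $C<1$ joins peaks of opposite sign, and an arc with $C>1$ joins peaks of equal sign. Their respective lengths are

$$\frac2\ell\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-C\sin^j\theta}},\qquad \frac2\ell\int_0^1\frac{d\xi}{\sqrt{(1-\xi^j)(C^{2/j}-\xi^2)}}.\tag{13}$$

Each is monotonic in $C$ and takes every value in $(0,\infty)$. This gives all the stated multipoles.

It remains to impose smoothness. If $F_0\neq0$, every crossing of $s=0$ is transversal, and smoothness forces the same analytic function $F$ on both sides. Since $F(1)=0$, the solution has no zero.

If $F_0=0$, then near a peak $s=\xi^2$ for a smooth local coordinate $\xi$, and $X''=-\ell^2X(1-\nu C|\xi|^j)$. Smoothness requires that $j$ be an integer and that $C$ change to $(-1)^jC$ at the peak. An even $j$ gives a single hump. An odd $j$, that is,

$$(3j+18)\sigma_1+(j+2)(\sigma_2+\sigma_3)=0,\qquad j=1,3,5,\dots,\tag{14}$$

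gives the analytic dipole

$$X=\pm\sin\vartheta,\qquad \vartheta'=\ell\sqrt{1-\cos^j\vartheta},\qquad 0<\vartheta<2\pi.\tag{15}$$

The dipole of Ref. [7] is the first member, $j=1$, of this series.

### B. Bright solitons

In a focusing medium, take any amplitude $u_0>0$ for which $B/\alpha_2>0$ on $[0,u_0]$, and set

$$w^2=-\frac{\Gamma}{\alpha_2}=-\frac{d}{\alpha_2}\frac{J(u_0)}{I(u_0)}.\tag{16}$$

The ratio $J/I$ has the positive derivative $Pu(u^2I-J)/I^2$. On the zero level of Eq. (9), $u'^2$ is therefore positive for $0<u<u_0$, with a double zero at $0$ and a simple zero at $u_0$.

This defines a smooth, even, positive soliton that decays as $e^{-w|x|}$, and $dw^2/du_0>0$. No relation among the $\sigma_i$ is needed. We call the soliton *regular* if also $A/\alpha_2>0$ on $[0,u_0]$.

### C. W-shaped solitons

Let $\alpha_2=0$, $bd>0$ and $\nu>1$. For any background $u_\infty\neq0$, put $\Gamma=du_\infty^2$ and $X=u/u_\infty$. Equation (6) integrates to

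$$X'^2=\frac{d}{b\nu(\nu-1)}\left(\nu-1-\nu X^2+C|X|^{2\nu}\right).\tag{17}$$

Take $C=1$ for $X>0$. The right side is then positive on $[0,1)$ and has a double zero at $X=1$. For $X<0$ take any $C<1$, which gives a simple turning point in $(-1,0)$. The arcs join at $X=0$ with equal slopes and with $X''=0$.

The result is a classical W-shaped soliton whose central intensity can take any value between zero and the background intensity. Under the condition (14), the choice $C=-1$ makes Eq. (17) polynomial and the soliton analytic. The case $j=1$ is again that of Ref. [7].

## IV. Method of solving the generalized NLSE with variable coefficients

An inhomogeneous medium is described by

$$i\psi_z+iD_1\psi_t-D_2\psi_{tt}+R|\psi|^2\psi=i\rho(|\psi|^2\psi)_t+if(|\psi|^2)_t\psi+\chi_1(|\psi|^2\psi)_{tt}+\chi_2|\psi|^2\psi_{tt}+\chi_3\psi^2\psi^*_{tt},\tag{18}$$

whose eight coefficients depend on $z$. For a profile $u$ of Sec. III we seek the rigid motion

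$$\psi=u(t-\zeta(z))\,e^{i[\Phi(z)-\delta t]}.\tag{19}$$

Equations (3) and (4) remain valid with variable coefficients. They show that Eq. (19) is a solution if, for some function $\eta(z)$,

$$3\rho+2f=2\delta(3\chi_1+\chi_2-\chi_3),\tag{20}$$

$$D_2=\eta\alpha_2,\quad \chi_1=\eta\sigma_1,\quad \chi_2+\chi_3=\eta(\sigma_2+\sigma_3),\quad R-\rho\delta+\delta^2(\chi_1+\chi_2+\chi_3)=\eta d,\tag{21}$$

$$\zeta'=D_1+2\delta D_2,\qquad \Phi'=\eta\Gamma+\delta D_1+\delta^2D_2.\tag{22}$$

Relations of this form were derived in Ref. [7], but only a solution with two free functions was used. They actually leave four functions free, for example $D_1$, $\eta$, $\rho$ and $\chi_2-\chi_3$.

*For the localized solitons constructed above with $2b+c\ne0$, the conditions (20)–(22) are also necessary.*

Indeed, $u'$ and $u^2u'$ are linearly independent, so Eq. (3) forces Eq. (20) and the formula for $\zeta'$. On a tail, write $u'^2=H(Y)=\sum_{n\ge1}H_nY^n$ with $Y=u^2$. Equation (6) gives

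$$(n+1)\alpha_2H_{n+1}=-(nb+c)H_n,\qquad n\ge2.$$

Here $H_2\neq0$, since otherwise the profile would be a pure exponential. Hence also $H_3\ne0$.

Now subtract $\eta=D_2/\alpha_2$ times Eq. (6) from its variable-coefficient version. This leaves

$$\Delta_bYH_Y+\Delta_cH-\Delta_dY+\Delta_\Gamma=0,$$

where the $\Delta$'s are the differences of the corresponding coefficients. The terms in $Y^2$ and $Y^3$ give $\Delta_b=\Delta_c=0$, and then $\Delta_d=\Delta_\Gamma=0$. These are the remaining conditions.

The choice made in Ref. [7] is the *proportional* medium, in which every coefficient except $D_1$ is $\eta(z)$ times its value in Eq. (1). In that medium the map

$$\psi(z,t)=U\Big(Z,\;t+\alpha_1Z-\int_0^zD_1\,dz'\Big),\qquad Z(z)=\int_0^z\eta\,dz',\tag{23}$$

sends every solution of Eq. (1) to a solution of Eq. (18).

## V. Wave-speed management of dipole and W-shaped solitons

By Eq. (22), the soliton velocity is $V=1/(D_1+2\delta D_2)$. Any smooth trajectory $\zeta(z)$ is obtained by taking $D_1=\zeta'-2\delta D_2$. If $\alpha_2\delta\neq0$, one may instead keep $D_1$ fixed and take $D_2=(\zeta'-D_1)/(2\delta)$.

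For $\zeta'>0$ the pulse decelerates where $\zeta''>0$ and accelerates where $\zeta''<0$. Thus W-shaped solitons and entire multipole patterns can be managed for every $\nu>1$, under the sign conditions of Sec. III.

These pulses necessarily pass through points where $B=0$. If we freeze the coefficients in the principal part of the linearized Eqs. (3) and (4), an amplitude perturbation $p$ obeys $p_{zz}=-AB\,p_{xxxx}$. Where $AB<0$, a component with wave number $K$ has the unbounded growth rate $K^2\sqrt{-AB}$.

This happens for the dipole in Fig. 1(a) of Ref. [7]. There $\alpha_2=-0.25$, $a=0.36$ and $b=0.32$, so $AB<0$ on both sides of each peak. For this reason we look for stable management among the regular bright solitons.

## VI. Stable wave-speed management of bright solitons

A soliton is *spectrally stable* if the linearization of Eq. (1) about it, in the comoving frame and on $L^2$, has purely imaginary spectrum. Define

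$$\beta=\lambda-2h\delta.\tag{24}$$

The relation $\beta=0$ can be met for any $\sigma_i$, for instance by $\lambda=\epsilon=0$. Our main result consists of three statements about regular bright solitons in focusing media.

**(S1)** *If $\beta=0$, the soliton is spectrally stable if and only if $dN/du_0\ge0$. Otherwise it has a real positive eigenvalue.*

**(S2)** *If $\beta=0$ and $dN/du_0\neq0$, the same verdict holds after any sufficiently small change of $u_0$ and of all coefficients of Eq. (1), including changes that make $\beta\ne0$.*

**(S3)** *In every focusing medium, whatever the value of $\beta$, there is $u_c>0$ such that all bright solitons with $u_0<u_c$ are spectrally stable.*

### A. Reduction to a fourth-order equation

Rescale $z$, $x$ and $u$ so that $\alpha_2=w=u_0=1$. This may reverse $z$, which is harmless because the spectrum is symmetric [see Eq. (32)]. The problem now depends continuously on four numbers, which in the original variables are

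$$\frac{u_0^2}{\alpha_2}\Big(a,\;b,\;c,\;\frac\beta w\Big).\tag{25}$$

Let $p$ and $\phi$ be the perturbations of $u$ and $\Theta$, so that $p+iu\phi$ is the perturbation of the field. With $m=uQ$, Eqs. (3) and (4) give

$$mp_z=(G\phi')',\qquad \phi_z=\beta u^2\phi'-\mathcal Sp/u,\tag{26}$$

$$\mathcal Sp=P^{-1}(PBp')'+(2buu''+cu'^2-3du^2-w^2)p.\tag{27}$$

Let $v=\partial u/\partial w^2$ and $N'=dN/dw^2$, taken along the soliton family. The sign of $N'$ is that of $dN/du_0$. Differentiating Eq. (6) gives $\mathcal Su'=0$ and $\mathcal Sv=u$.

The two second-order operators in Eq. (26), acting on $u\phi$ and on $p$, are symmetric with weights $Q$ and $P$, respectively. The classical argument [8] needs $P=Q$. This holds only if $\sigma_1=\sigma_3=0$ or $\sigma_2=2\sigma_1=2\sigma_3$.

The essential spectrum is that of the limiting operator, $\pm i[1,\infty)$, so only eigenvalues can lie off the imaginary axis. For a mode proportional to $e^{\Lambda z}$ with $\Lambda\ne0$, set $n=G\phi'/\Lambda$. Then $p=n'/m$, and Eq. (26) becomes

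$$\mathcal Ln-\beta\Lambda\Big(\frac{u^2n}{G}\Big)'+\Lambda^2\frac nG=0,\qquad \mathcal Ln=\Big(\frac1u\,\mathcal S\frac{n'}{m}\Big)'.\tag{28}$$

Conversely, $n$ determines $p$, and the second equation in (26) then determines $\phi$. Since $u'/u$ is bounded, eigenfunctions correspond exactly to exponentially decaying functions $y=n/u$.

In terms of $y$, Eq. (28) has the form

$$AB\,y''''+\sum_{i=0}^3c_i(x)y^{(i)}+\Lambda\,[\tilde c_1(x)y'+\tilde c_0(x)y]+\Lambda^2y=0.\tag{29}$$

Its coefficients are real. Together with their derivatives, they approach those of $(\partial_x^2-1)^2y+\Lambda^2y=0$ at the rate $e^{-2|x|}$.

### B. The Evans function

Put $\Lambda=\sinh\tau$, with $\tau$ in the closed strip $\Sigma=\{|\mathrm{Im}\,\tau|\le\pi/2\}$. The exponents of the limiting equation are $\pm r_+$ and $\pm r_-$, where

$$r_\pm=\sqrt2\cosh\Big(\frac\tau2\pm\frac{i\pi}4\Big),\qquad r_\pm^2=1\pm i\Lambda.\tag{30}$$

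Their real parts are positive inside $\Sigma$ and nonnegative on its edges. Let $r=r_++r_-$.

Represent a solution by the vector $(y,y',y'',y''')$, with components numbered from 0 to 3. Let $\Omega^\pm(x)$ be the exterior product of two solutions that decay as $x\to\pm\infty$. We normalize it by requiring that their Wronskian satisfy $\Omega^\pm_{01}\sim e^{\mp rx}$.

In the system obeyed by exterior products, $\mp r$ are the exponents with extreme real parts. Hence $\Omega^\pm$ solve convergent Volterra equations. They are analytic in a neighborhood of $\Sigma$ and, locally uniformly, continuous in the parameters [17,18]. The zeros of

$$E(\tau)=\Omega^-(0)\wedge\Omega^+(0)\tag{31}$$

inside $\Sigma$ with $\mathrm{Re}\,\tau\ne0$ give exactly the eigenvalues with $\mathrm{Re}\,\Lambda\neq0$.

Equation (28) is real and is invariant under $(x,\Lambda)\to(-x,-\Lambda)$. At $\Lambda=0$ it has the decaying solution $y=M(u)/u$. Therefore, for every $\beta$,

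$$E(-\tau)=E(\tau),\qquad E(\bar\tau)=\overline{E(\tau)},\qquad E(0)=0.\tag{32}$$

For $\beta=0$, reflection symmetry and the Plücker relation give

$$E=4E_oE_e,\qquad E_o=\Omega^+_{02}(0),\qquad E_e=\Omega^+_{13}(0).\tag{33}$$

The two factors detect odd and even solutions, respectively.

We also need the behavior at large $|\Lambda|$. Use the variables $y^{(i)}/|\Lambda|^{i/2}$ and diagonalize with the four local exponents $\pm r_+(AB)^{-1/4}$ and $\pm r_-(AB)^{-1/4}$. The remainder and its derivative are $O(e^{-2|x|})$, uniformly in $\Lambda$.

The exponents are separated by distances of order $|\Lambda|^{1/2}$. A near-identity transformation therefore reduces the off-diagonal remainder to $O(|\Lambda|^{-1/2}e^{-2|x|})$. The Volterra equation then shows that, for all $x\ge0$, the plane $\Omega^+(x)$ lies within $O(|\Lambda|^{-1/2})$ of the plane with exponents $-r_\pm(AB)^{-1/4}$. The mirror statement holds for $\Omega^-$.

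These two planes are transversal. Hence *$E$ has no zeros in $\Sigma$ with large $|\mathrm{Re}\,\tau|$, uniformly on compact sets of parameters.*

### C. Stability for $N'\ge0$

Let $\beta=0$ and $\mu=-\Lambda^2$, so that Eq. (28) reads $\mathcal Ln=\mu n/G$. Three solutions of $\mathcal Ln=0$ are

$$n_1=M(u),\qquad n_2=\int_0^xmv\,dx',\qquad n_3=1,\tag{34}$$

and $n_2(+\infty)=N'/2$. Let $W_i$ be the Wronskian of the first $i$ of them. Clearly $W_1=n_1>0$.

From $\mathcal Su'=0$ and $\mathcal Sv=u$ we get $[PB(u'v'-u''v)]'=Puu'$. Integrating from infinity gives

$$W_3=m^2(u'v'-u''v)=\frac{m^2I(u)}{PB}>0.\tag{35}$$

For $x>0$ we have $n_1'<0$ and

$$\Big(\frac{W_2}{n_1'}\Big)'=\Big(\frac{n_1n_2'}{n_1'}-n_2\Big)'=\frac{n_1W_3}{n_1'^2}>0.$$

As $x\to\infty$, the ratio $W_2/n_1'$ tends to $-N'/2$, so it stays below this limit. Consequently

$$W_2+\tfrac12N'n_1'>0\qquad(x>0).\tag{36}$$

The function $W_2$ is even, and $W_2(0)=n_1(0)m(0)v(0)>0$. Thus *$N'\ge0$ implies $W_2>0$ on the whole line.*

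We now use two classical results. First, Pólya's theorem [13] applies to a fourth-order operator with positive leading coefficient that has solutions with $W_1,W_2,W_3>0$. It gives

$$\mathcal Ln=\varrho_4\big(\varrho_3(\varrho_2(\varrho_1(\varrho_0n)')')'\big)',\qquad \varrho_i>0,\tag{37}$$

with $\varrho_0=1/W_1$ and $\varrho_1=W_1^2/W_2$.

Second, Krein's theorem [14] concerns an operator of the form (37) on a compact interval, with $n=n'=0$ at both ends. Its Green function is an oscillation kernel. Hence, for any continuous weight $\omega>0$, all eigenvalues of $\mathcal Ln=\mu\omega n$ are real and positive. Self-adjointness is not required.

We pass from the interval $[-L,L]$ to the line as in Ref. [19]. Let $\Omega_L^\pm$ be the solution for exterior products whose value at $x=\pm L$ is the wedge of the last two coordinate vectors. It represents the solutions with $y=y'=0$ there.

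Inside $\Sigma$, the extreme exponents $\mp r$ are simple and strictly dominant. Dominated convergence in the Volterra equations gives

$$e^{-rL}\Omega_L^\pm(0)\to C_\pm(\tau)\,\Omega^\pm(0),$$

locally uniformly in $\tau$. The factors $C_\pm$ are nonzero, because no nontrivial decaying solution of the limiting equation has $y=y'=0$ at a point.

The open half-strip $\mathrm{Re}\,\tau>0$ corresponds to $\mu\notin[0,\infty)$. By Krein's theorem, $\Omega_L^-(0)\wedge\Omega_L^+(0)$ has no zeros there. Since $E\not\equiv0$, Hurwitz's theorem shows that $E$ has none either. This proves stability.

The argument also applies if the weight $1/G$ is slightly changed on a compact set. We use this fact in Sec. VI E.

### D. Instability for $N'<0$

At $\tau=0$, the solutions that decay at $+\infty$ are $n_1/u$ and $(n_2-N'/2)/u$. Their Wronskian is $(W_2+N'n_1'/2)/u^2$. It is positive for $x>0$ by Eq. (36), which holds for either sign of $N'$.

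Their exterior product is thus a positive multiple of $\Omega^+$. Since $\Omega^+_{02}=(\Omega^+_{01})'$, we find

$$E_o(0)=C\,n_1''(0)\,N',\qquad C>0,\quad n_1''(0)<0.\tag{38}$$

For large real $\tau$, Sec. VI B shows that $\Omega^+_{01}$ has no zero on $[0,\infty)$, so it is positive. It also shows that $(\Omega_{01}^+)'/\Omega^+_{01}=-r(AB)^{-1/4}+O(1)$, which is negative. Hence $E_o<0$ for large real $\tau$.

If $N'<0$, then $E_o(0)>0$, and $E_o$ has a real positive zero. This completes the proof of (S1).

### E. Persistence under changes of the medium

An unstable eigenvalue persists by Rouché's theorem. It remains to treat $\beta=0$ with $N'>0$. We claim that *the zeros of $E$ in $\Sigma$ are a double zero at the origin and simple zeros on the imaginary axis.*

By Sec. VI C and Eq. (32), it suffices to consider $\mu\ge0$ and $\mathrm{Im}\,\tau\ge0$. Then $r_-^2=1+\sqrt\mu$ and $r_+^2=1-\sqrt\mu$.

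**(i) A growing solution.** For $\mu>0$, let $y_*$ be the solution with $y_*\sim e^{r_-x}$ as $x\to-\infty$. Define $n^{[0]}=\varrho_0n$ and $n^{[i]}=\varrho_i(n^{[i-1]})'$ for $i=1,2,3$. By Eq. (37), these four functions obey a cyclic first-order system with positive coefficients. Nontrivial nonnegative data therefore become positive and increasing.

Because $r_-$ is the dominant exponent, $y_*$ is a limit, as $L\to\infty$, of solutions with $y=y'=y''=0$ and $y'''>0$ at $x=-L$. Hence all $n^{[i]}$ are positive and increasing for $n=uy_*$.

Since $n^{[1]}=(n/n_1)'/(n_2/n_1)'$, integration gives $n\ge n^{[1]}(0)\,n_2$ for $x\geq0$. As $n_2\to N'/2>0$, the function $y_*=n/u$ grows exponentially at $+\infty$.

Put $y_f(x)=y_*(-x)$, and let $y_s\sim e^{-r_+x}$ at $+\infty$. Let $\pi y$ denote $(y,y'')(0)$ for the factor $E_o$ and $(y',y''')(0)$ for the factor $E_e$. Up to a nonzero multiplier, each factor equals $\det(\pi y_f,\pi y_s)$. The growth of $y_*$ has three consequences:

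- The solution $y_f$ is neither even nor odd, so $\pi y_f\ne0$.
- The two factors cannot vanish together. Otherwise the plane $\Omega^+$ would be invariant under reflection and would contain $y_*$.
- The even and odd solutions $y_*\pm y_f$ both grow exponentially.

**(ii) The range $\mu\ge1$.** The solutions that are $O(x)$ at $+\infty$ form a three-dimensional space. By the last consequence above, the kernel of $\pi$ on this space has dimension at most one. Thus $\pi$ has rank two on it.

For $\mu>1$ the space is spanned by $y_f$, $y_s$ and $\bar y_s$. A zero of the factor would make all three images parallel to the real vector $\pi y_f$, which is impossible.

At $\mu=1$ the exponent $r_+$ vanishes and is a local coordinate for $\tau$, and $d\mu/dr_+=0$. The space is spanned by $y_f$, $y_s$ and $\partial y_s/\partial r_+\sim-x$. A multiple zero would again make all three images parallel. Hence a zero at $\mu=1$ is simple.

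**(iii) The range $0<\mu<1$.** Suppose a factor has a zero $\mu_0$ of order $l$, with eigenfunction $y$. Multiply the weight by $1+\varepsilon\xi(x)$, where $\xi$ is real, smooth, even and compactly supported.

Let $\mathcal K(x,x')$ be the Cauchy function of Eq. (29). By variation of constants, the $\varepsilon$-derivative of the factor is a nonzero multiple of

$$\int_0^\infty\xi(x')\,y(x')\det\big(\pi\mathcal K(\cdot,x'),\pi y_f\big)\,dx'.$$

As $x'$ ranges over any interval, the functions $\mathcal K(\cdot,x')$ span all solutions. So the determinant vanishes on no interval, and we can choose $\xi$ to make the integral nonzero.

To leading order, the factor is then $C_1(\mu-\mu_0)^l+C_2\varepsilon$ with real nonzero $C_1$ and $C_2$. If $l\ge2$, it has nonreal zeros for a suitable sign of $\varepsilon$. This contradicts Sec. VI C, so $l=1$.

**(iv) The point $\mu=0$.** Here $E_o\ne0$ by Eq. (38), and $E_e$ vanishes with eigenfunction $n_1/u$. If this zero were multiple in $\mu$, differentiation with respect to $\mu$ would give a solution of $\mathcal Ln=n_1/G$ with $n/u$ decaying exponentially. With $p=n'/m$, integration by parts would then yield

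$$0<\int\frac{I(u)\,n_1}{G}\,dx=\int I(u)\,\mathcal Ln\,dx=-\int Pu'\,\mathcal Sp\,dx=-\int Pp\,\mathcal Su'\,dx=0.$$

The zero is therefore simple in $\mu$ and double in $\tau$. This proves the claim.

Now change the four numbers (25) slightly. By Sec. VI B, the zeros of $E$ in $\Sigma$ remain in a fixed compact rectangle. Rouché's theorem continues each simple zero to exactly one zero. That zero stays on the imaginary axis, because the zero set is invariant under $\tau\to-\bar\tau$.

The double zero stays at the origin, because $E$ is even and $E(0)=0$. No other zeros appear, and (S2) follows.

Finally, let $u_0\to0$ in a fixed focusing medium. Equation (16) gives $w\sim u_0\sqrt{-d/(2\alpha_2)}$, so all four numbers (25) tend to zero. The limit is the cubic NLSE, for which $\beta=0$ and $N\propto w$. The persistence just proved, applied at this point, gives (S3).

### F. Deceleration and acceleration of stable solitons

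In a proportional medium, the map (23) turns the linearized equation into $\eta(z)$ times the autonomous one. This transfer of stability properties was noted in Ref. [6]. A normal mode evolves by the factor $e^{\Lambda Z(z)}$, which has modulus one for a stable soliton.

A stable soliton can therefore follow any trajectory of Sec. V with no exponentially growing mode. For example, the medium of Fig. 1(a) in Ref. [7] has $\delta=2.5$ and $d=0.375$, so it is focusing. By (S3), it carries stable bright solitons whose speed can be set by either $D_1$ or $D_2$.

The threshold in (S1) can be explicit. Take $\sigma_1=\lambda=0$ and $\sigma_3=-\sigma_2$, with $\sigma_2/\alpha_2>0$ and $\gamma\alpha_2<0$. Then $\beta=0$ and $u=u_0\,\mathrm{sech}(wx)$ with $w\propto u_0$. Put $\sinh^2\theta=2\sigma_2u_0^2/\alpha_2$. We obtain

$$N\propto\frac1w\int_{-\infty}^{\infty}\ln\big(1+\sinh^2\theta\,\mathrm{sech}^2s\big)\,ds=\frac{2\theta^2}{w}\propto\frac{\theta^2}{\sinh\theta}.\tag{39}$$

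The soliton is stable exactly when $\theta\le2\tanh\theta$, that is, up to $2\sigma_2u_0^2/\alpha_2\approx11.0$. Its energy increases with $u_0$ at all amplitudes, so the slope of the energy would miss this instability.

## VII. Conclusion

We have extended the wave-speed management of dipole, bright and W-shaped solitons from one constraint surface to open sets of metamaterial coefficients. The known dipole is the first of an infinite series of smooth dipoles. For localized solitons with $2b+c\neq0$, the media that give rigid transport are exactly those satisfying Eqs. (20) and (21).

For regular bright solitons with $\beta=0$, the slope of the modified power decides spectral stability, although the linearized problem is generally not self-adjoint. The verdict for nonzero slope persists in nearby media. As a result, every focusing medium carries spectrally stable solitons that can be steered along any trajectory.

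These results concern spectral stability in homogeneous and proportional media. Nonlinear stability, stability in nonproportional media, and the case where both $\beta$ and the amplitude are large remain open.
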